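# The Optimal Download Cost of Linear Computation with Entangled Servers Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A user wants a linear function of independent data streams held by several servers. The servers share arbitrary entanglement, and each sends one quantum system over a noiseless link. Without entanglement the optimal download is trivial. With entanglement it is known for up to three servers. We prove that no general solution exists: over any fixed finite field, no algorithm can decide whether one qudit per server per computation suffices asymptotically, even if each server holds at most two symbols. This holds for zero error and for vanishing error. More precisely, every system of noncommutative polynomial equations is encoded by a computation for which this cost is achievable exactly when the system has approximate matrix solutions. The main step is a converse that extracts linear precoding matrices from an arbitrary quantum protocol, using the polynomial Freiman–Ruzsa theorem.

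**Index Terms:** Coded computation, CSS codes, QMAC, superdense coding, undecidability.

## I. Introduction

Many protocols for private information retrieval (PIR) and coded computing end with the same step. Each server holds a few symbols, and the user needs a linear function of them, typically the answer vector modulo an interference subspace. If the servers are entangled, one qudit can sometimes carry two symbols. Lu and Jafar [1] obtain this gain for PIR from secure MDS coded storage with unresponsive and Byzantine servers. They build a CSS code on the interference subspace, which for them is a generalized Reed–Solomon code, and offer the construction as a step toward a theory of quantum coded computation.

Such a theory would have to answer a basic question: *given a linear function, how many qudits must each server send?* Its simplest form has independent inputs and no faulty servers, and is called linear computation over a quantum multiple access channel (LC-QMAC). Yao and Jafar [4] solved it for three servers and left the general case open. We show that the general case is undecidable.

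### A. Challenges and Contributions

1. An impossibility proof must cover every quantum protocol. Superdense coding works with any orthogonal basis of unitaries, and there are many inequivalent ones [10]. Efficient encoders therefore need not be Pauli operators.
2. The cost region is a closure, so a protocol may waste a sublinear number of qudits. Structure must be extracted in spite of this waste, and the leading constant must be exact.
3. The linear algebra left at the end must express arbitrary equations, although the instance specifies only one linear function.

We meet the first two challenges by singling out one server whose input can be recovered with the help of either of two disjoint groups of servers. Monogamy of entanglement then forces the decoder to correlate with tensor products of local operators. The commutators of these local operators define classical kernels, from which additive combinatorics extracts linear maps (Theorem 3). We meet the third challenge with a reduction through low-rank matrix completion (Theorem 2).

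### B. Comparison to related works

The $N$-sum box [2] describes the linear functions computed by stabilizer protocols. Such protocols are optimal for sums [3] and for three servers [4]. Hu et al. [5] give a scheme for any number of servers based on precoding and auxiliary qudits; see also Meng and Ramamoorthy [6]. Section V restates the scheme of [5]. The converses in [3], [4] are entropic, and our Appendix B begins with an argument of that kind.

Classical network coding is undecidable [7], [8]. Those results do not apply here, since the classical version of our problem is trivial. We borrow from Kühne and Yashfe [8] the use of Kharlampovich's group [9] to obtain undecidability for approximate matrix solutions. The passage from a self-dual kernel to linear maps follows a pattern from the $U^3$ inverse theorem [13] and stabilizer testing [14]. The operation $\sharp$ below is the realignment map, a noncommutative Fourier transform in the sense of [15].

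### C. Organization

Sections II and III give the tools and the model. Section IV states the results. Section V gives the CSS scheme, Section VI the reduction, and Section VII the converse. Section VIII concludes.

## II. Preliminaries

### A. Miscellaneous

Fix a prime $p$. Logarithms and entropies are to base $p$, and $\chi(t)=e^{2\pi i t/p}$. The symbol $\mathbb E$ denotes a uniform average, and $[K]=\{1,\dots,K\}$.

For a Hilbert space $Q$ of dimension $d$, let $\mathcal L(Q)$ be its space of operators, with normalized trace $\tau$, inner product $\langle X,Y\rangle=\tau(X^\dagger Y)$ and norm $\|X\|_2$. Linear maps on $\mathcal L(Q)$ are treated as operators on this inner product space. Their adjoint $^*$, trace $\operatorname{Tr}$, operator norm and order $\succeq$ are meant in that sense. In particular, $\gamma\succeq0$ is a different property from complete positivity (CP). We write $|X)(Y|$ for the map $Z\mapsto\langle Y,Z\rangle X$.

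### B. Matrix Equations and Additive Combinatorics

**Definition 1.** A finite system of equations $P_j=0$, with $P_j$ polynomials over $\mathbb F_p$ in noncommuting variables, is *approximately solvable* if for every $\epsilon>0$ there are $n$ and $n\times n$ matrices over $\mathbb F_p$ at which every $P_j$ has rank at most $\epsilon n$.

**Lemma 1.** Approximate solvability is undecidable.

The argument follows [8] and is given in Appendix A.

**Lemma 2.** There is $c=c(p)$ with the following property. If $M\ge2$ and $S\subset\mathbb F_p^\ell$ contains at least $|S|^3/M$ solutions of $x_1+x_2=x_3+x_4$, then some coset of a subspace of size at most $|S|$ contains at least $M^{-c}|S|$ points of $S$.

This is the Balog–Szemerédi–Gowers theorem [12] followed by the polynomial Freiman–Ruzsa theorem [11, Theorem 1.1].

### C. Quantum Information

**Lemma 3** (Substate theorem [16]). For every $\epsilon>0$ there is $c$ such that, for any states $\sigma,\omega$ with finite relative entropy $D(\sigma\|\omega)$, some state $\sigma'$ within trace distance $\epsilon$ of $\sigma$ satisfies $\sigma'\preceq p^{c(D(\sigma\|\omega)+1)}\omega$.

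Define a linear operation $\sharp$ on maps by $|X)(Y|^\sharp(Z)=XZY^\dagger$. It respects tensor products.

**Lemma 4.**

(a) If $\Phi$ is CP, then $\Phi^\sharp\succeq0$.

(b) If $\gamma,\gamma'\succeq0$, then $\operatorname{Tr}(\gamma^\sharp\gamma')=\overline{\operatorname{Tr}(\gamma'^\sharp\gamma)}$.

(c) $\operatorname{Tr}\gamma^\sharp=d^2\langle 1,\gamma(1)\rangle$.

(d) If $S,T$ are positive semidefinite operators on $Q\otimes Q'$, the partial trace of $|S)(T|$ over $\mathcal L(Q')$ is a CP map on $\mathcal L(Q)$.

*Proof.* For matrix units, $|e_{ij})(e_{kl}|^\sharp=d\,|e_{ik})(e_{jl}|$, so $\gamma^{\sharp\sharp}=d^2\gamma$. A Kraus representation gives $\Phi=\gamma^\sharp$ with $\gamma\succeq0$, which proves (a).

For (b), take $\gamma=|X)(X|$ and $\gamma'=|Y)(Y|$. Both sides equal $\tau(Y^\dagger XYX^\dagger)$. For (c), the map $Z\mapsto XZY^\dagger$ has trace $d^2\tau(X)\overline{\tau(Y)}$.

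For (d), we may take $S=xx^\dagger$ and $T=yy^\dagger$, with $x=\sum_i x_i\otimes e_i$ and $y=\sum_i y_i\otimes e_i$. The partial trace is then a positive multiple of $Z\mapsto CZC^\dagger$, where $C=\sum_i x_iy_i^\dagger$. ∎

A *sub-POVM* is a family $N_f\succeq0$ with $\sum_fN_f\preceq1$. If $f$ ranges over a vector space, its transform is $\widehat N_u=\sum_f\chi(u\cdot f)N_f$. Each $\widehat N_u$ is a contraction.

## III. Problem Statement

There are servers $0,1,\dots,K$, and matrices $V_k\in\mathbb F_p^{m\times r_k}$ of full column rank. A scheme handles a batch of $n$ computations, and we also write $V_k$ for $V_k\otimes I_n$. Server $k$ holds $W_k\in\mathcal G_k=\mathbb F_p^{r_kn}$. The inputs are independent and uniform. The user wants
$$F=\sum_{k=0}^K V_kW_k\in\mathcal F=\mathbb F_p^{mn}.$$

### A. Classical Setting

Given the other inputs, $F$ determines $W_k$. So server $k$ must send $r_k$ symbols per computation, and this suffices.

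### B. Quantum Setting

**Shared entanglement.** The servers share a state on systems $A_0,\dots,A_K$ of arbitrary finite dimensions. We may assume it is pure. The user has no share.

**Answers.** Server $k$ applies a channel, depending on $W_k$, from $A_k$ to a system $Q_k$ of dimension $d_k$, and sends $Q_k$.

**Decoding.** The user estimates $F$ with a POVM $\{M_f\}_{f\in\mathcal F}$.

The *cost tuple* is $(\Delta_0,\dots,\Delta_K)$ with $\Delta_k=(\log d_k)/n$. Let $\mathfrak D_0$ be the closure of the set of cost tuples of zero-error schemes, as in [4]. Let $\mathfrak D_{\rm v}\supseteq\mathfrak D_0$ be the set of limits of cost tuples along sequences of schemes whose error probability tends to zero.

For any list of matrices $V_k$, define
$$\mu\big((V_k)_k\big)=\inf_n\ \min_{\Lambda_k\in GL_{r_kn}(\mathbb F_p)}\ \frac1n\operatorname{rank}\sum_kV_k\Lambda_kV_k^\top .$$

## IV. Main Results

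**Theorem 1.** For every prime $p$, no algorithm decides, given $V_0\in\mathbb F_p^{m\times1}$ and $V_1,\dots,V_K\in\mathbb F_p^{m\times 2}$, whether $(1,\dots,1)\in\mathfrak D_0$. The same holds for $\mathfrak D_{\rm v}$.

This follows from Lemma 1 and the next theorem.

**Theorem 2.** There is an algorithm that maps each finite system of noncommutative polynomial equations over $\mathbb F_p$ to an instance with $r_0=1$ and $r_1=\dots=r_K=2$, for which the following are equivalent.

1. The system is approximately solvable.
2. The tuple $(1,\dots,1)$ is a limit of cost tuples of zero-error CSS schemes.
3. $(1,\dots,1)\in\mathfrak D_0$.
4. $(1,\dots,1)\in\mathfrak D_{\rm v}$.

Theorem 2 is proved in Section VI. It rests on the following converse, proved in Section VII.

**Theorem 3.** Suppose $[K]$ is partitioned into nonempty sets $\mathcal I,\mathcal J$ such that
$$\operatorname{im}V_0\cap\sum_{k\in\mathcal I}\operatorname{im}V_k=\operatorname{im}V_0\cap\sum_{k\in\mathcal J}\operatorname{im}V_k=\{0\}.\tag{1}$$
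If $(r_0,\ r_1/2,\dots,r_K/2)\in\mathfrak D_{\rm v}$, then $\mu(V_1,\dots,V_K)\le 2r_0$.

**Corollary 1.** For some instance, $(1,\dots,1)\in\mathfrak D_0$, but no zero-error scheme of any finite batch size has $\Delta_k\le1$ for all $k$.

*Proof.* For given $n$ and given dimensions, the existence of such a scheme is a first-order statement over the reals, hence decidable by Tarski's theorem. So the instances admitting one are recursively enumerable.

Appendix A and Theorem 2 assign an instance to each word $\omega$ in a fixed finitely presented group, with $(1,\dots,1)\in\mathfrak D_0$ exactly when $\omega\ne1$. If the corollary failed, the nontrivial words would be recursively enumerable. The trivial words are too, so the word problem of this group would be decidable, which it is not. ∎

**Remark 1.** In [1] all servers send systems of the same dimension. For the instances of Theorem 1, the superdense coding bound makes the optimal common cost at least $1$, and it is undecidable whether it equals $1$. Any model that adds coded inputs, unresponsive servers or Byzantine servers, and contains this problem as its fault-free case, is undecidable as well.

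**Remark 2.** Theorem 1 holds over every finite field. An instance over $\mathbb F_{p^e}$ with coefficients in $\mathbb F_p$ consists of $e$ copies of the instance over $\mathbb F_p$.

## V. A CSS Scheme with Precoding

The following is the scheme of [5], applied to batches.

**Proposition 1.** If $\mu(V_0,\dots,V_K)\le r_0$, then $(r_0,r_1/2,\dots,r_K/2)$ is a limit of cost tuples of zero-error CSS schemes.

*Proof.* Let the $\Lambda_k$ be invertible, and let $Y=\sum_{k\ge0}V_k\Lambda_kV_k^\top$ have rank $\rho$. Write $-Y=UU'^\top$, where $U,U'$ have $\rho$ columns. Give $r_kn$ qudits to server $k$, and $\rho$ further qudits to server $0$. For $u\in\mathcal F$ put
$$g(u)=\big((V_k^\top u)_k,\ U^\top u\big),\qquad g'(u)=\big((\Lambda_kV_k^\top u)_k,\ U'^\top u\big).$$
Then $g(u)\cdot g'(u')=0$ for all $u,u'$. Hence the uniform superposition over $\operatorname{im}g'$ is stabilized by all the Pauli operators $\mathsf Z^{g(u)}$ and $\mathsf X^{g'(u)}$.

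The servers share this state. Given two batches $w_k,w_k'$, server $k$ applies $\mathsf X^{w_k}\mathsf Z^{\Lambda_k^{-\top}w_k'}$ to its $r_kn$ qudits. The two families of stabilizers now have eigenvalues $\chi(u\cdot\sum_kV_kw_k)$ and $\chi(-u\cdot\sum_kV_kw'_k)$. Measuring them reveals both batches of outputs.

The costs are $\Delta_k=r_k/2$ for $k\ge1$, and $\Delta_0=r_0/2+\rho/(2n)$. Let $\rho/n$ approach $\mu$, adding idle qudits if necessary. ∎

## VI. Encoding Matrix Equations

### A. Example: One Product

Let $T$ be an invertible $2n\times2n$ matrix, and let $T'$ be the upper left $n\times n$ block of $T^{-1}$. For $n\times n$ matrices $A,B,C$, the Schur complement gives
$$\operatorname{rank}\begin{bmatrix}T_{11}&T_{12}&B\\T_{21}&T_{22}&0\\A&0&C\end{bmatrix}=2n+\operatorname{rank}(C-AT'B).\tag{2}$$
So a rank bound of $2n$, as supplied by Theorem 3, enforces a product equation.

Conversely, if $T=I$ and the middle block $T_{22}$ is cancelled, the rank becomes $n+\operatorname{rank}(C-AB)$. This matches the requirement of Proposition 1. Server $0$ will perform the cancellation.

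### B. The Construction

Introduce variables for subproducts and for copies of variables. This puts any system in a form with variables $x_1,\dots,x_s$ and three kinds of equations:

- the equation $x_1=1$;
- homogeneous linear equations;
- products $x_ax_b=x_c$ with $a,b,c$ distinct.

We arrange that $x_2=x_1$, $x_3=x_1$ and $x_1x_2=x_3$ are among the equations, and discard unused variables. Approximate solvability is unchanged, because $\operatorname{rank}(XY-X'Y')\le\operatorname{rank}(X-X')+\operatorname{rank}(Y-Y')$.

**Outputs.** The $m$ output coordinates are grouped into *cells*. Each equation has a cell with three *row outputs* and three *column outputs*. One special cell has a single row output $y'$ and a single column output $y''$. Two distinct outputs are *linked* if one is a row output and the other a column output of the same cell.

**Servers.** We list the nonzero rows of each $V_k$.

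1. *Server $0$* has entry $1$ at $y'$, at $y''$, and at the second row output and second column output of every equation cell.
2. The *normalizing server* has $(1,0)$ at the first row and column outputs of every equation cell, and $(0,1)$ at the second row and column outputs. Its precoder is denoted $T$.
3. Each variable $x_i$ has a *variable server*, with precoder $\Lambda_i$. Let $X_i$ be the upper right $n\times n$ block of $\Lambda_i$. To *place* $\lambda x_i$ at position $(g,h)$ of a cell, give this server $(\lambda,0)$ at row output $g$ and $(0,1)$ at column output $h$.
   - For $x_ax_b=x_c$, place $x_a$ at $(3,1)$, $x_b$ at $(1,3)$ and $x_c$ at $(3,3)$.
   - For $\sum_i\lambda_ix_i=0$, place each nonzero $\lambda_ix_i$ at $(3,3)$.
   - For $x_1=1$, give the server of $x_1$ the row $(1,0)$ at both the third row output and the third column output.
4. Each unlinked pair $\{o,o'\}$ of distinct outputs has two *free servers*, both with matrix $[e_o\ \ e_{o'}]$.

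All these matrices have full column rank. Let $\mathcal I$ consist of the free servers whose pair contains $y'$, and let $\mathcal J=[K]\setminus\mathcal I$. The coordinate $y''$ vanishes for every server in $\mathcal I$, and $y'$ vanishes for every server in $\mathcal J$. Neither vanishes for server $0$. So (1) holds.

Consider $Y=\sum_{k\ge1}V_k\Lambda_kV_k^\top$. Its submatrix on the row outputs and column outputs of an equation cell receives nothing from the free servers. It equals the matrix in (2), with
$$(A,B,C)=\begin{cases}(X_a,X_b,X_c)&\text{for }x_ax_b=x_c,\\ (0,0,\sum_i\lambda_iX_i)&\text{for a linear equation},\\ (0,0,(\Lambda_1)_{11})&\text{for }x_1=1.\end{cases}\tag{3}$$

### C. Analysis: Proof of Theorem 2

The implications $2\Rightarrow3\Rightarrow4$ are immediate.

**$4\Rightarrow1$.** By Theorem 3, for every $\epsilon>0$ there are $n$ and invertible precoders with $\operatorname{rank}Y\le(2+\epsilon)n$. Write $\approx$ for equality up to a matrix of rank $O(\epsilon)n$, with a constant depending only on the system.

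By (2) and (3), the linear equations hold approximately, $X_c\approx X_aT'X_b$ for each product, and $(\Lambda_1)_{11}\approx0$. The first block row of $\Lambda_1$ has rank $n$. So we can make $X_1$ invertible by a change of rank at most $\epsilon n$.

The three designated equations give $X_1T'X_1\approx X_1$, and hence $T'\approx X_1^{-1}$. Therefore the matrices $X_1^{-1}X_i$ satisfy the whole system approximately.

**$1\Rightarrow2$.** Take matrices $X_i$ with $X_1=I$ for which every equation has a residual of rank at most $\epsilon n$. Give server $0$ the precoder $-I$, and choose
$$T=I,\qquad\Lambda_1=\begin{bmatrix}0&I\\I&0\end{bmatrix},\qquad\Lambda_i=\begin{bmatrix}I+X_iX_i^\top&X_i\\X_i^\top&I\end{bmatrix}\quad(i>1).$$
These matrices are invertible and symmetric. Let $Y^\circ$ be the sum of $V_k\Lambda_kV_k^\top$ over the servers that are not free, including server $0$.

In each equation cell, the row-by-column block of $Y^\circ$ has rank $n+\operatorname{rank}(C-AB)\le(1+\epsilon)n$. In the special cell this block is $-I$. The column-by-row blocks are the transposes of these blocks.

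Distinct blocks in this list occupy disjoint rows and disjoint columns. Factor each block through a space of dimension $\lfloor(1+\epsilon)n\rfloor$. Stack all left factors, and concatenate all right factors. Their product $Y^\star$ has rank at most $(1+\epsilon)n$ and agrees with $Y^\circ$ on all the blocks.

The difference $Y^\star-Y^\circ$ is supported on diagonal and unlinked positions. So it is a sum, over unlinked pairs, of terms $[e_o\ e_{o'}]\,S\,[e_o\ e_{o'}]^\top$ with $S$ of size $2n\times2n$. Every square matrix of size at least two over a field is a sum of two invertible matrices [18]. The two free servers of each pair can therefore supply its term.

Thus $\mu(V_0,\dots,V_K)\le1$, and Proposition 1 applies. ∎

## VII. The Converse: Proof of Theorem 3

In this section and in Appendices B and C, constants in $O(\cdot)$ depend only on $p$ and $K$. For $u\in\mathcal F$ put $u_k=V_k^\top u$. If $u$ is uniform, then $u_k$ is uniform on $\mathcal G_k$.

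We use one identity twice. Suppose $S_k(a)=\mathbb E_w\chi(-a\cdot w)\Psi_{k,w}$ with each $\Psi_{k,w}$ CP, for $k$ in some set of servers. For a positive family $N_f$,
$$\Big(\bigotimes_kS_k(u_k)\Big)\widehat N_u=\sum_f\chi(u\cdot f)\ \mathbb E_w\Big(\bigotimes_k\Psi_{k,w_k}\Big)\big(N_{f+\sum_kV_kw_k}\big).\tag{4}$$
So the left side is again the transform of a positive family.

### A. A Normal Form

**Lemma 5.** Under the hypotheses of Theorem 3, for every $\delta>0$ there are $n$, a number $L$ with $2\le L\le p^{O(\delta)n}$, and the following finite-dimensional objects:

- a POVM $\{M_f\}$ on $Q_0\otimes\dots\otimes Q_K$;
- CP maps $\mathcal E_{k,w}:\mathcal L(Q_k)\to\mathcal L(A_k)$, for $k\in[K]$ and $w\in\mathcal G_k$;
- unitaries $Z(u)$ on a space $R$;
- vectors $\alpha,\beta\in R\otimes Q_0\otimes A_1\otimes\dots\otimes A_K$ of norm at most one.

They satisfy:

(N1) $d_0\le Lp^{r_0n}$, and $d_k^2\le L|\mathcal G_k|$ for $k\in[K]$.

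(N2) $\mathcal E_{k,w}(1)\preceq1$ and $\mathbb E_w\mathcal E_{k,w}^*(1)\preceq L$.

(N3) For $X\in\mathcal L(Q_0\otimes A_k)$, we have $\|X\alpha\|^2\le L\|X\|_2^2$ if $k\in\mathcal I$, and $\|X\beta\|^2\le L\|X\|_2^2$ if $k\in\mathcal J$.

(N4) With $\widehat{\mathcal E}_k(a)=\mathbb E_w\chi(-a\cdot w)\mathcal E_{k,w}$ and $\widehat{\mathcal E}(u)=\mathrm{id}\otimes\bigotimes_{k\ge1}\widehat{\mathcal E}_k(u_k)$,
$$\big|\mathbb E_u\langle\beta|\,Z(u)\otimes\widehat{\mathcal E}(u)(\widehat M_u)\,|\alpha\rangle\big|\ge3/4.$$

The proof is in Appendix B. It is the only place where (1) is used.

### B. Filtering the Decoder

Put $T_k(a)=L^{-1}\widehat{\mathcal E}_k(a)^*\widehat{\mathcal E}_k(a)\succeq0$, and
$$\widehat N_u=\Big(\mathrm{id}\otimes\bigotimes_{k\ge1}T_k(u_k)\Big)\widehat M_u .$$

**Lemma 6.** We have $\sum_aT_k(a)\preceq\mathrm{id}$ and $\mathbb E_a\operatorname{Tr}T_k(a)\le1$. The family $\widehat N_u$ is the transform of a sub-POVM, and
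$$\eta:=\mathbb E_u\|\widehat N_u\|_2^2\ge L^{-O(1)}.$$

*Proof.* Parseval's identity, the Kadison–Schwarz inequality and (N2) give
$$\sum_a\|\widehat{\mathcal E}_k(a)X\|_2^2=\mathbb E_w\|\mathcal E_{k,w}X\|_2^2\le\mathbb E_w\tau\big(\mathcal E_{k,w}(X^\dagger X)\big)\le L\|X\|_2^2 .$$
This is the first claim.

For an orthonormal basis $X_j$ of $\mathcal L(Q_k)$, put $Y_j=\widehat{\mathcal E}_k(a)X_j$ and
$$\Omega_k(a)=\sum_j(Y_jY_j^\dagger+Y_j^\dagger Y_j).$$
This operator does not depend on the basis. Using a basis of unitaries, Parseval's identity gives $\mathbb E_a\Omega_k(a)\preceq2d_k^2/|\mathcal G_k|\le2L$. Taking the normalized trace proves the second claim.

The map $T_k(a)$ has the form required in (4), with $\Psi_{k,w}=L^{-1}\mathbb E_{w'}\mathcal E_{k,w'}^*\mathcal E_{k,w'+w}$. Also $T_k(0)(1)\preceq1$ by (N2). So $\{N_f\}$ is a sub-POVM.

It remains to bound $\eta$. Let $\Theta=128K^2L$, and let $\Pi_k(a)$ be the spectral projector of $\Omega_k(a)$ for eigenvalues at most $\Theta$. Put
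$$\alpha_u=\bigotimes_k\Pi_k(u_k)\,\alpha,\qquad\beta_u=\bigotimes_k\Pi_k(u_k)\,\beta .$$
These vectors still satisfy (N3). By Markov's inequality, $\mathbb E_u\|\alpha-\alpha_u\|\le K\sqrt{2L/\Theta}=1/8$, and likewise for $\beta$. The operator in (N4) is a contraction for each $u$, so
$$\mathbb E_u\big|\langle\beta_u|Z(u)\otimes\widehat{\mathcal E}(u)(\widehat M_u)|\alpha_u\rangle\big|\ge1/2.\tag{5}$$

Fix $u$. Choose any orthonormal basis $X_{0,j}$ of $\mathcal L(Q_0)$. For $k\ge1$, choose an orthonormal eigenbasis $X_{k,j}$ of $T_k(u_k)$. The operators $Y_{k,j}=\widehat{\mathcal E}_k(u_k)X_{k,j}$ are then orthogonal, with norms $s_{k,j}\le\sqrt L$. Write
$$\widehat M_u=\sum_{\mathbf j}m_{\mathbf j}\bigotimes_{k\ge0}X_{k,j_k},\qquad\varphi_{\mathbf j}=\Big\langle\beta_u\Big|Z(u)\otimes X_{0,j_0}\otimes\bigotimes_{k\ge1}Y_{k,j_k}\Big|\alpha_u\Big\rangle .$$
Then $\|m\|\le1$, and the inner product in (5) equals $\sum_{\mathbf j}m_{\mathbf j}\varphi_{\mathbf j}$.

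Let $k\in\mathcal I$ and $\epsilon>0$. By (N3), the vectors $(X_{0,j_0}\otimes Y_{k,j_k})\alpha_u$ with $s_{k,j_k}\le\epsilon$ satisfy Bessel's inequality with constant $L\epsilon^2$. Hence
$$\sum_{\mathbf j:\,s_{k,j_k}\le\epsilon}|\varphi_{\mathbf j}|^2\le L\epsilon^2\sum_{(j_l)_{l\ne0,k}}\Big\|\bigotimes_{l\ne0,k}Y_{l,j_l}^\dagger\,\beta_u\Big\|^2\le L\epsilon^2\Theta^{K-1}.\tag{6}$$
For $k\in\mathcal J$, the same bound follows by taking adjoints and exchanging $\alpha_u$ and $\beta_u$. Taking $\epsilon=\sqrt L$ gives $\|\varphi\|^2\le L^2\Theta^{K-1}$.

Now choose $\epsilon$ so that $K\epsilon\sqrt{L\Theta^{K-1}}=1/4$. Let $m^+$ be the part of $m$ on which $s_{k,j_k}>\epsilon$ for every $k\ge1$. By (6),
$$\Big|\sum_{\mathbf j}m_{\mathbf j}\varphi_{\mathbf j}\Big|\le\tfrac14+\|m^+\|\,\|\varphi\|.$$
Thus (5) gives $\mathbb E_u\|m^+\|\ge L^{-O(1)}$. Finally,
$$\|\widehat N_u\|_2\ge\langle\widehat M_u,\widehat N_u\rangle\ge(\epsilon^2/L)^K\|m^+\|^2,$$
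which proves the bound on $\eta$. ∎

### C. Classical Kernels

The input of server $0$ is no longer needed. For the rest of this section we reset $\mathcal G_0=\mathcal F$ and $V_0=I$, so that $u_0=u$.

**Lemma 7.** There are functions $\kappa_k:\mathcal G_k\times\mathcal G_k\to[0,1]$, for $0\le k\le K$, with the following properties.

(K1) $\sum_w\kappa_k(w,b)\le1$ for every $b$.

(K2) $\kappa_k(w,b)=\mathbb E_a\sum_x\chi(a\cdot w+b\cdot x)\,\kappa_k(x,a)$.

(K3) For $k\ge1$, $\sum_b\kappa_k(w,b)\le L$ for every $w$.

(K4) $\sum_w\max_b\kappa_0(w,b)\le d_0^2$.

(K5) $\displaystyle J:=\mathbb E_u\sum_{w:\,\sum_{k\ge0}V_kw_k=0}\ \prod_{k\ge0}\kappa_k(w_k,u_k)\ge L^{-O(1)}$.

*Proof.* Let $\operatorname{Tr}_{-k}$ denote the partial trace over all spaces $\mathcal L(Q_l)$ with $l\ne k$. Define
$$\gamma_k(a)=\mathbb E\big[\operatorname{Tr}_{-k}|\widehat N_u)(\widehat N_u|\ \big|\ u_k=a\big]\succeq0.$$

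*Step 1: Bounds on $\gamma_k$.* Expand $\widehat N_u=\sum_iC_i\otimes X_i$, where the $X_i$ form an orthonormal basis for the other factors. The partial trace above is $\sum_i|C_i)(C_i|$. Since $\widehat N_u$ is a contraction, $\sum_iC_i^\dagger C_i\preceq1$ and $\sum_iC_iC_i^\dagger\preceq1$. With the Cauchy–Schwarz inequality, this gives
$$\operatorname{Tr}\gamma_k(a)\le1,\qquad\|\gamma_k(a)^\sharp\|\le1.\tag{7}$$
For $k\ge1$, the operator $\widehat N_u$ is obtained by applying $T_k(u_k)$ to a vector of norm at most one. Hence
$$\gamma_k(a)\preceq T_k(a)^2\preceq T_k(a).\tag{8}$$

*Step 2: The kernels.* By Lemma 4(d), the map
$$\Phi_{k,w}:=\sum_a\chi(a\cdot w)\gamma_k(a)=|\mathcal G_k|\sum_f\operatorname{Tr}_{-k}|N_f)(N_{f+V_kw}|$$
is CP. So $D_k(w):=\Phi_{k,w}^\sharp/|\mathcal G_k|\succeq0$ by Lemma 4(a), and
$$\gamma_k(a)^\sharp=\sum_w\chi(-a\cdot w)D_k(w).\tag{9}$$
Define $\kappa_k(w,b)=\operatorname{Tr}\big(D_k(w)\gamma_k(b)\big)\ge0$.

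Since $\sum_wD_k(w)=\gamma_k(0)^\sharp\preceq\mathrm{id}$, the bounds (7) give (K1). They also give (K4), because $\kappa_0(w,b)\le\operatorname{Tr}D_0(w)$ and $\mathcal L(Q_0)$ has dimension $d_0^2$.

By (9), $c(a,b):=\operatorname{Tr}(\gamma_k(a)^\sharp\gamma_k(b))$ equals $\sum_w\chi(-a\cdot w)\kappa_k(w,b)$. Lemma 4(b) gives $c(a,b)=\overline{c(b,a)}$. Fourier inversion in $a$ yields (K2).

For $k\ge1$, (8) and Lemma 6 give $\sum_b\gamma_k(b)\preceq\mathrm{id}$. So Lemma 4(c) gives
$$\sum_b\kappa_k(w,b)\le\operatorname{Tr}D_k(w)\le\frac{d_k^2}{|\mathcal G_k|}\sum_a\langle1,\gamma_k(a)(1)\rangle\le L,$$
which is (K3).

*Step 3: A second filter.* Put $\Gamma(u)=\bigotimes_{k\ge0}\gamma_k(u_k)$ and $\widehat N'_u=\Gamma(u)\widehat N_u$. By (4), this is the transform of a positive family $N'_f$. We claim that
$$\theta:=\mathbb E_u\langle\widehat N_u,\widehat N'_u\rangle=\sum_f\tau(N_fN'_f)\ge L^{-O(1)}.\tag{10}$$

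Let $\epsilon=(\eta/2K)^2$. For $k\ge1$, let $P_k(a)$ be the spectral projector of $\gamma_k(a)$ for eigenvalues above $\epsilon$. Its rank is at most $1/\epsilon$. By (8) and operator monotonicity of the square root, $\gamma_k(a)^{1/2}\preceq T_k(a)$. Therefore
$$\mathbb E_u\|(\mathrm{id}-P_k(u_k))\widehat N_u\|_2^2\le\sqrt\epsilon\ \mathbb E_a\operatorname{Tr}\gamma_k(a)^{1/2}\le\sqrt\epsilon .$$
So $v_u=\bigotimes_{k\ge1}P_k(u_k)\widehat N_u$ satisfies $\mathbb E_u\|v_u\|_2^2\ge\eta/2$.

The marginal $\gamma'=\operatorname{Tr}_{-0}|v_u)(v_u|$ has rank at most $\epsilon^{-K}$, and $\gamma'\preceq\gamma_0(u)$. Hence
$$\langle\widehat N_u,\Gamma(u)\widehat N_u\rangle\ge\epsilon^K\operatorname{Tr}(\gamma_0(u)\gamma')\ge\epsilon^K\operatorname{Tr}\gamma'^2\ge\epsilon^{2K}\|v_u\|_2^4 .$$
Averaging over $u$ proves (10).

*Step 4: Positivity.* Put
$$\mathcal S=\mathbb E_u\Gamma(u),\qquad\mathcal C=\mathbb E_u|\widehat N'_u)(\widehat N'_u|=\sum_f|N'_f)(N'_f| .$$
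Since $\|\widehat N_u\|_2\le1$, we have $|\widehat N'_u)(\widehat N'_u|\preceq\Gamma(u)^2\preceq\Gamma(u)$. So $0\preceq\mathcal C\preceq\mathcal S$. By (9),
$$\mathcal S^\sharp=\sum_{w:\,\sum_kV_kw_k=0}\ \bigotimes_kD_k(w_k)\succeq0 .$$
Also $\mathcal C^\sharp\succeq0$, because it is the map $X\mapsto\sum_fN'_fXN'_f$ with $N'_f\succeq0$. Using Lemma 4(b),
$$J=\operatorname{Tr}(\mathcal S^\sharp\mathcal S)\ge\operatorname{Tr}(\mathcal S^\sharp\mathcal C)=\operatorname{Tr}(\mathcal C^\sharp\mathcal S)\ge\operatorname{Tr}(\mathcal C^\sharp\mathcal C)=\sum_{f,g}\tau(N'_fN'_gN'_fN'_g).$$
Every term on the right is nonnegative, so $J\ge\sum_f\tau(N_f'^4)$. Since $\sum_f\tau(N_f^{4/3})\le1$, Hölder's inequality gives $\sum_f\tau(N_f'^4)\ge\theta^4$. With (10), this proves (K5). ∎

### D. Extracting the Precoders

An *affine graph* is a set $\{(b,\Lambda b+c):b\in\mathcal G\}$ with $\Lambda$ linear.

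**Lemma 8.** Let $\kappa\ge0$ satisfy (K1) and (K2) on $\mathcal G\times\mathcal G$, and let $0<\epsilon\le1/2$. The set $\{(b,w):\kappa(w,b)\ge\epsilon\}$ can be partitioned into a remainder of size less than $\epsilon|\mathcal G|$ and at most $\epsilon^{-O(1)}$ pieces. Each piece lies on an affine graph and has at least $\epsilon^{O(1)}|\mathcal G|$ points.

The proof is in Appendix C.

*Proof of Theorem 3.* Apply Lemma 8 to every $\kappa_k$ with $\epsilon=J/(4K+4)$. By (K1) and (K5), $L^{-O(1)}\le\epsilon\le1/2$.

Fix $k$. Given the other coordinates of $w$, at most one $w_k$ satisfies $\sum_lV_lw_l=0$, since $V_k$ is injective. So by (K1), the terms with $\kappa_k(w_k,u_k)<\epsilon$ contribute at most $\epsilon$ to $J$. The terms with $(u_k,w_k)$ in the remainder also contribute at most $\epsilon$, since $u_k$ is uniform.

Removing these terms for all $k$ leaves at least $J/2$. Hence some choice of one piece for each $k$ contributes at least $L^{-O(1)}$. Let these pieces lie on the graphs of $b\mapsto\Lambda_kb+c_k$. For each $u$ they allow at most one $w$, of weight at most one. Therefore
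$$\Pr_u\Big[\sum_{k\ge0}V_k(\Lambda_kV_k^\top u+c_k)=0\Big]\ge L^{-O(1)},$$
and so
$$\operatorname{rank}\Big(\Lambda_0+\sum_{k\ge1}V_k\Lambda_kV_k^\top\Big)=O(\log L).\tag{11}$$

For $k\ge1$, (K3) shows that each value of $w$ occurs at most $L/\epsilon$ times in the chosen piece. Thus $|\operatorname{im}\Lambda_k|\ge L^{-O(1)}|\mathcal G_k|$. We can therefore make $\Lambda_k$ invertible by a change of rank $O(\log L)$, which preserves (11).

For $k=0$, (K4) shows that at most $d_0^2/\epsilon$ values of $w$ occur in the piece. Each occurs at most $|\mathcal F|/|\operatorname{im}\Lambda_0|$ times. Thus $\operatorname{rank}\Lambda_0\le2\log d_0+O(\log L)$.

With (11) and (N1), we obtain invertible precoders such that
$$\operatorname{rank}\sum_{k\ge1}V_k\Lambda_kV_k^\top\le2r_0n+O(\log L)\le\big(2r_0+O(\delta)\big)n .$$
Since $\delta$ is arbitrary, $\mu(V_1,\dots,V_K)\le2r_0$. ∎

## VIII. Conclusion

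Entanglement among the servers turns a trivial classical download problem into an undecidable one. Exact capacity results for quantum coded computation must therefore restrict the class of computations, for example to the Reed–Solomon structure used in [1].

The proof uses an unbounded number of servers and concerns exact membership in the cost region. It does not determine whether the problem stays undecidable for a fixed number of servers or for the sum of the costs, or whether the region can be approximated by an algorithm. It also makes no claim about the capacity of the particular PIR problem in [1].

## Appendix

### A. Proof of Lemma 1

Kharlampovich [9] constructed a finitely presented solvable group $G$ with undecidable word problem. Given a word $\omega$, take a variable for each generator and each inverse generator. Impose the inverse relations, the defining relations of $G$, and
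$$a_1(\omega-1)b_1+a_2(\omega-1)b_2=1,\tag{12}$$
where $a_i,b_i$ are new variables.

Suppose $\omega=1$ in $G$. A fixed derivation of this fact shows that $\operatorname{rank}(\omega-1)\le c_\omega\epsilon n$ whenever the relations hold up to rank $\epsilon n$. Then (12) forces $1\le(2c_\omega+1)\epsilon$. So the system is not approximately solvable.

Suppose $\omega\ne1$. Solvable groups are amenable. Take a Følner set of size $n$, and extend the partial left action of each generator to a permutation of this set. Assign the inverse permutations to the inverse generators. For a suitable Følner set, each relator moves at most $\epsilon n$ points, and $\omega$ moves at least $(1-\epsilon)n$ points.

For a permutation matrix $P$, the rank of $P-I$ is $n$ minus the number of cycles. So the relations hold up to rank $\epsilon n$, and $\operatorname{rank}(\omega-1)\ge(1-\epsilon)n/2$. We can then choose $a_i,b_i$ to make the left side of (12) a diagonal idempotent of rank at least $(1-\epsilon)n$. Hence the system is approximately solvable exactly when $\omega\ne1$. ∎

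### B. Proof of Lemma 5

*Step 1: Repetition.* Take a scheme with batch size $n_0$ and costs within $\delta$ of the target. Choose its error probability so small that Fano's inequality gives $H(F|\hat F)\le\delta n_0$, where $\hat F$ is the user's estimate. Use $t$ independent copies, and put $n=n_0t$.

By linear Slepian–Wolf coding, as in [17], there is a linear map $h$ with at most $2\delta n$ outputs such that the estimates and $h(F)$ determine $F$, with error tending to zero as $t\to\infty$. Let server $k$ append $h(V_kW_k)$ to its answer. The new scheme has
$$\log d_0\le(r_0+3\delta)n,\qquad\log d_k\le(r_k/2+3\delta)n\quad(k\ge1).$$
For large $t$, its error is arbitrarily small and $H(F|Q_0\cdots Q_K)\le\delta n$.

The shared state is now a tensor power. Let $\rho_k$ be its marginal on $A_k$. For $k\ge1$, choose typical projectors $\Pi_k$ with $\operatorname{Tr}\Pi_k\rho_k\to1$ such that, for $\pi_k=\Pi_k/\operatorname{Tr}\Pi_k$,
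$$\Pi_k\rho_k\Pi_k\preceq p^{\delta n}\pi_k,\qquad\pi_k\preceq p^{\delta n}\rho_k.\tag{13}$$

*Step 2: Entropy bounds.* The subscript $-k$ denotes all servers except $k$. For $k\ge1$, the input $W_k$ is independent of $Q_{-k}W_{-k}$, and is determined by $F$ and $W_{-k}$. So $I(W_k;Q_k|Q_{-k}W_{-k})\ge r_kn-\delta n$. Any conditional entropy of $Q_k$ is at least $-\log d_k$, and therefore
$$H(Q_k|Q_{-k}W_{-k})\ge r_kn-\delta n-\log d_k\ge\log d_k-O(\delta n).\tag{14}$$

By (1), $W_0$ is a function of $F$ and $W_{\mathcal J}$. Hence $H(W_0|Q_0\cdots Q_KW_{\mathcal J})\le\delta n$. By (14) and strong subadditivity, removing one system $Q_k$ with $k\in\mathcal I$ from the conditioning increases this entropy by at most $O(\delta n)$. Removing all of them gives
$$I(W_0;Q_0Q_{\mathcal J}W_{\mathcal J})\ge r_0n-O(\delta n).$$

Now consider the state in which only server $0$ has encoded. Since $W_0$ is independent of $A_{\mathcal J}$, data processing gives
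$$H(Q_0|A_{\mathcal J})-H(Q_0|A_{\mathcal J}W_0)\ge r_0n-O(\delta n).$$
The same holds with $\mathcal I$ in place of $\mathcal J$. Weak monotonicity, applied for each value of $W_0$, gives
$$H(Q_0|A_{\mathcal I}W_0)+H(Q_0|A_{\mathcal J}W_0)\ge0.$$
Adding these inequalities yields $H(Q_0|A_{\mathcal I})+H(Q_0|A_{\mathcal J})\ge2r_0n-O(\delta n)$. Each term is at most $\log d_0\le(r_0+3\delta)n$. Consequently
$$H(Q_0|A_{\mathcal I}),\ H(Q_0|A_{\mathcal J})\ \ge\ \log d_0-O(\delta n).\tag{15}$$

*Step 3: The maps.* Fix a small constant $\epsilon_0$ depending only on $K$. For $k\ge1$, let $P_k$ project onto the eigenvalues at most $L_1/d_k$ of the average state of $Q_k$. The complementary projector has rank at most $d_k/L_1$. If it has probability $q$, then
$$H(Q_k)\le1+\log d_k-q\log L_1.$$
By (14), some $L_1=p^{O(\delta)n}$ ensures $q\le\epsilon_0$.

Let $\mathcal H_{k,w}$ be the encoder of server $k$ in the Heisenberg picture, and define
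$$\mathcal E_{k,w}(X)=\Pi_k\mathcal H_{k,w}(P_kXP_k)\Pi_k .$$
The space $A_k$ of the lemma is the range of $\Pi_k$. For $X\succeq0$, (13) gives $\mathbb E_w\tau(\mathcal E_{k,w}(X))\le p^{\delta n}L_1\tau(X)$. This proves (N2).

*Step 4: The vectors.* Let $\xi$ purify the state after server $0$ has encoded. The purifying space $R$ contains a coherent copy of $W_0$ and the environment of that encoder. Let $Z(u)$ multiply $|w_0\rangle$ by $\chi(-u\cdot V_0w_0)$. Fourier inversion shows that
$$O:=\mathbb E_uZ(u)\otimes\widehat{\mathcal E}(u)(\widehat M_u)=\sum_{w_0}|w_0\rangle\langle w_0|\otimes\mathbb E_{w_1,\dots,w_K}\Big(\mathrm{id}\otimes\bigotimes_{k\ge1}\mathcal E_{k,w_k}\Big)\big(M_{\sum_{k\ge0}V_kw_k}\big).$$
Thus $0\preceq O\preceq1$, and $\langle\xi|O|\xi\rangle$ is the success probability with the projectors $\Pi_k,P_k$ inserted. By gentle measurement, it is at least $9/10$ for small $\epsilon_0$ and large $t$.

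By (15), the marginal of $\xi$ on $Q_0A_{\mathcal I}$ has relative entropy $O(\delta n)$ with respect to $(1/d_0)\otimes\rho_{A_{\mathcal I}}$. Apply Lemma 3 and Uhlmann's theorem, enlarging $R$ if needed. This gives a unit vector $\alpha'$ with $\|\alpha'-\xi\|\le1/20$ whose marginal on $Q_0A_{\mathcal I}$ is at most $p^{O(\delta)n}(1/d_0)\otimes\rho_{A_{\mathcal I}}$. Choose $\beta'$ in the same way for $\mathcal J$.

Put $\alpha=\bigotimes_k\Pi_k\alpha'$ and $\beta=\bigotimes_k\Pi_k\beta'$. Then $|\langle\beta|O|\alpha\rangle|\ge4/5$, which gives (N4). For $k\in\mathcal I$, (13) shows that the marginal of $\alpha$ on $Q_0A_k$ is at most $p^{O(\delta)n}(1/d_0)\otimes\pi_k$. The same holds for $\beta$ and $k\in\mathcal J$. This proves (N3). Finally, (N1) follows from Step 1 for a suitable $L=p^{O(\delta)n}$. ∎

### C. Proof of Lemma 8

Let $B=\{(b,w):\kappa(w,b)\ge\epsilon\}$. By (K1), each $b$ occurs at most $1/\epsilon$ times in $B$, so $|B|\le|\mathcal G|/\epsilon$.

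Take any $S\subseteq B$ with $|S|\ge\epsilon|\mathcal G|$, and put $\widehat S(a,x)=\sum_{(b,w)\in S}\chi(a\cdot w+b\cdot x)$. By (K2), Hölder's inequality and (K1),
$$\epsilon^2|\mathcal G|\le\sum_{(b,w)\in S}\kappa(w,b)=\mathbb E_a\sum_x\kappa(x,a)\widehat S(a,x)\le\Big(\mathbb E_a\sum_x|\widehat S(a,x)|^4\Big)^{1/4}.$$
The expression in parentheses is $|\mathcal G|$ times the number of solutions of $x_1+x_2=x_3+x_4$ in $S$. That number is therefore at least $\epsilon^8|\mathcal G|^3\ge\epsilon^{11}|S|^3$.

By Lemma 2, a coset of some subspace $U$ with $|U|\le|\mathcal G|/\epsilon$ contains at least $\epsilon^{O(1)}|\mathcal G|$ points of $S$. Since each $b$ occurs at most $1/\epsilon$ times, the projection of $U$ to the first coordinate has at least $\epsilon^{O(1)}|\mathcal G|$ elements. So its kernel $U_0$ has at most $\epsilon^{-O(1)}$ elements.

Choose a linear section of this projection, and extend it to a linear map on $\mathcal G$. The coset is then covered by $|U_0|$ affine graphs. One of them contains at least $\epsilon^{O(1)}|\mathcal G|$ points of $S$, and these points form a piece.

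Starting from $S=B$, remove such pieces until fewer than $\epsilon|\mathcal G|$ points remain. At most $\epsilon^{-O(1)}$ pieces are removed. ∎
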